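\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumptions}
\newtheorem{notation}[theorem]{Notations}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Dipoles in the quantized Maxwell field]{The Superradiant Transition for a Crystal of Dipoles in the Full Quantized Maxwell Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

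\begin{abstract}
We consider a body-centred or face-centred cubic crystal of quantum charges, each moving along a cube axis in a double well. The charges interact only electromagnetically, in the dipole approximation. The Coulomb interaction, the $A^2$ term and all photon modes are retained, together with a uniform cavity mode.

For weak coupling and heavy charges, we prove that the crystal has ferroelectric long-range order at low temperature and in its ground state. There is no such order at high temperature. In the ordered phase the cavity mode is macroscopically occupied in the multipolar gauge, while its occupation in the Coulomb gauge stays bounded. Thus the transition found by Hepp and Lieb in the Dicke model and the no-go statements raised against it hold together in one Gibbs state.

Integrating out the photons gives the Foldy--Lax matrix of the crystal at imaginary frequency. Its entries are not summable and change sign. We control it by the mean value property and by a determinant estimate that is proportional to the length of a domain wall.
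\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

\subsection{Background and motivation}

Whether atoms can order in thermal equilibrium through their coupling to light has been debated for half a century. Hepp and Lieb \cite{HL1} proved that the Dicke model, in which many atoms couple to one mode, has a \emph{superradiant} phase with a macroscopic polarization and a macroscopic number of photons. In \cite{HL2} they computed the free energy for finitely many modes, and obtained upper and lower bounds for infinitely many. Rz\k{a}\.zewski, W\'odkiewicz and \.Zakowicz \cite{RWZ} then observed that the $A^2$ term, which the Dicke model omits, removes the transition. This led to a series of no-go theorems \cite{BBR,NC,APG}.

Keeling \cite{Ke} argued that the transition returns, as a ferroelectric one, once the Coulomb interaction between the dipoles is also included. This view was developed in \cite{VGD,DJR,SN}. These works use few-mode reductions, mean-field or Holstein--Primakoff approximations, or numerical computations.

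On the rigorous side, order in quantum crystals with short-range ferromagnetic couplings is well understood \cite{DLS,AKKR}. For classical dipoles on the simple cubic lattice, long-range order was proved by Fr\"ohlich and Spencer \cite{FS} and Giuliani \cite{Gi}. Their proofs use reflection positivity in every coordinate direction, and the order is staggered, with no net polarization. Uniform order on the two centred cubic lattices was predicted by Luttinger and Tisza \cite{LT} from classical energies. Contour methods for competing interactions \cite{BCK,EWZZ} treat summable couplings. The results of \cite{Gr,TL} on dipolar lattices concern the existence of the free energy and its dependence on the shape of the sample.

We address the following question: \emph{does the ordered phase exist when the $A^2$ term, the Coulomb interaction and all the modes of the field are kept, and nothing is replaced by a mean field?} To our knowledge this has not been proved. There are three difficulties:
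\begin{itemize}
\item the interaction is retarded, changes sign and is not absolutely summable;
\item reflection positivity compatible with uniform order is available along the dipole axis and in time, but not in the two transverse directions;
\item the polarization of each atom tunnels, so a domain wall must be compared with the zero-point energy of the whole system.
\end{itemize}

Our starting point comes from scattering theory. To invert the Foldy--Lax system of a cluster of dimers, Cao, Ghandriche and Sini \cite{CGS2}, following \cite{CGS1}, use the mean value property to replace point dipoles by dipoles spread over disjoint balls. The interaction matrix is then expressed through the magnetization and Newtonian operators, and it is bounded independently of the number of particles. In electrostatics, such spreading goes back to Onsager \cite{On}. We apply this idea at imaginary frequency. In \cite{CGS2} the resulting bound is combined with a smallness condition. Such a condition can only describe the disordered phase, and we replace it by Gaussian domination and a determinant estimate.

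\subsection{Main results}

We use units in which $\hbar$, the speed of light and the side of the cubic cell equal $1$.

\begin{assumption}\label{ass}
\phantom{}
\begin{enumerate}
\item The crystal. Let $a=1/\sqrt2$ (body-centred case) or $a=1/2$ (face-centred case), and
\[
\cL:=\{(ax,\,l+o(x)):x\in\Z^2,\ l\in\Z\},
\]
where $o(x)=0$ if $x_1+x_2$ is even and $o(x)=1/2$ otherwise. The volume per site is $v:=a^2$. For even $L$, let $\Lambda$ be the set of the $L^3$ sites of $\cL$ in the torus $\T:=\R^3/(aL\Z\times aL\Z\times L\Z)$.

\item The atoms. At each $\xi\in\Lambda$, a charge $e>0$ of mass $M$ has a displacement $Q_\xi\in[-R,R]$ along $\mathbf e_3$, with $R>1$ and Dirichlet conditions at $\pm R$. Its potential $U\ge0$ is continuous and even, and vanishes exactly at $\pm1$. An example is $U(Q)=(Q^2-1)^2$.

\item The form factor. The function $b\ge0$ is smooth, radial and supported in $\{|y|<1/8\}$, with $\int b=1$. We write $\|b\|$ for its $L^2$ norm. The polarization is $eP$, where $P:=\sum_\xi Q_\xi\, b(\cdot-\xi)\,\mathbf e_3$.

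\item The field. Let $(w_j)_{j\ge1}$ be a real orthonormal basis of the divergence-free fields of mean zero on $\T$, with $-\Delta w_j=\omega_j^2w_j$. We add the uniform mode $w_0:=|\T|^{-1/2}\mathbf e_3$, with an arbitrary frequency $\omega_0>0$. Mode $j$ has canonical variables $X_j,\Pi_j$, and the vector potential is $\mathbf A:=\sum_{j\ge0}X_jw_j$.
\end{enumerate}
\end{assumption}

Let $\nabla\mathcal M$ be the magnetization operator of $\T$, that is, the orthogonal projection onto gradients of periodic functions. Set $\mathbf A_\xi:=\int b(y-\xi)\,\mathbf e_3\cdot\mathbf A(y)\,dy$. The Hamiltonian in the Coulomb gauge is
\begin{equation}\label{H}
\begin{split}
H:={}&\sum_{\xi\in\Lambda}\Big[\frac{(-i\partial_{Q_\xi}-e\mathbf A_\xi)^2}{2M}+U(Q_\xi)\Big]+\frac{e^2}2\int_\T P\cdot\nabla\mathcal M(P)\\
&+\frac12\sum_{j\ge0}\big(\Pi_j^2+\omega_j^2X_j^2-\omega_j\big).
\end{split}
\end{equation}

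\begin{notation}
We write $\langle O\rangle_\beta:=\Tr(Oe^{-\beta H})/\Tr e^{-\beta H}$, and $\langle O\rangle_\infty$ for its limit as $\beta\to\infty$ at fixed $L$. We set $\bar Q:=L^{-3}\sum_\xi Q_\xi$ and $P_j:=\int_\T P\cdot w_j$. The letters $c,C$ denote positive constants that depend only on the data $a,b,U,R$.
\end{notation}

\begin{theorem}\label{main}
Let Assumptions \ref{ass} hold.
\begin{enumerate}
\item For every $\alpha\in(0,1)$ there is $e_0>0$ with the following property. For each $e\in(0,e_0]$ there are finite $M_0,\beta_0,L_0$ such that
\begin{equation}\label{LRO}
\langle\bar Q^2\rangle_\beta\ge1-\alpha
\end{equation}
for all $M\ge M_0$, $\beta\in[\beta_0,\infty]$, $\omega_0>0$ and even $L\ge L_0$.
\item If $\vartheta:=\beta e^2R^2\|b\|^2<1$, then for all $M$, $\omega_0$ and $L$,
\[
\langle\bar Q^2\rangle_\beta\le\frac{R^2}{(1-\vartheta)L^3}.
\]
\end{enumerate}
\end{theorem}

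\begin{remark}
The thresholds do not depend on $\omega_0$. The proof also applies when the uniform mode is omitted: one replaces $\omega_0^2/(\omega_0^2+\nu^2)$ by $1$ below. The position $\pm1$ of the wells is only a normalization, since a rescaling of $Q$ can be absorbed in $e$, $M$ and $R$.
\end{remark}

\section{Discussion of the results and possible applications}

\subsection*{Photon numbers and spontaneous polarization}

The number of photons depends on the gauge. For the uniform mode, the Coulomb-gauge and multipolar-gauge numbers are
\[
\mathsf N_C:=\frac{\Pi_0^2+\omega_0^2X_0^2}{2\omega_0}-\frac12,\qquad
\mathsf N_D:=\frac{(\Pi_0-eP_0)^2+\omega_0^2X_0^2}{2\omega_0}-\frac12 .
\]
The first is built from the electric field and the second from the displacement field. The Dicke model is a truncation of the multipolar form of $H$.

\begin{corollary}\label{cor}
Under Assumptions \ref{ass}, for all $e,M,\omega_0$ and finite $\beta$,
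\begin{equation}\label{nogo}
\langle\mathsf N_C\rangle_\beta\le\frac2{\beta\omega_0}+\frac{e^2}{vM\omega_0^2}.
\end{equation}
In the regime of Theorem \ref{main}(1), with $\beta$ finite,
\begin{equation}\label{super}
\liminf_{L\to\infty}\frac{\langle\mathsf N_D\rangle_\beta}{L^3}\ge\frac{(1-\alpha)e^2}{2v\omega_0},
\end{equation}
and for every $h\in\R$,
\begin{equation}\label{kink}
\liminf_{L\to\infty}\frac1{\beta L^3}\log\frac{\Tr e^{-\beta(H-h\sum_\xi Q_\xi)}}{\Tr e^{-\beta H}}\ge\sqrt{1-\alpha}\,|h| .
\end{equation}
\end{corollary}

The bound \eqref{nogo} is a no-go theorem for the complete Hamiltonian, and \eqref{super} is superradiance in the sense of Hepp and Lieb. That the two should be compatible was argued in \cite{Ke,SN}. The bound \eqref{kink} says that the crystal has a spontaneous polarization.

\subsection*{Regime of validity}

The theorem concerns the dipole approximation, uniaxial atoms and a semiclassical range of masses. We do not locate the critical mass or temperature, and we do not treat freely rotating dipoles. The periodic Coulomb energy corresponds to short-circuited electrodes. An isolated sample is expected to form domains instead \cite{Gr}.

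\subsection*{The mechanism}

A column of equal dipoles along $\mathbf e_3$ has an exponentially decaying field. On our two lattices, neighbouring columns are shifted by half a period and prefer to be parallel. We split the Euclidean action into this short-range energy and a quadratic form $\bA$ that vanishes on rigid, static columns. Reflections along $\mathbf e_3$ and in time show that the displacements are sub-Gaussian with precision $\bA$. Reversing all the columns inside a contour changes $\bA$. The cost of this change is a determinant, whose logarithm we bound by the length of the contour. A two-dimensional Peierls argument then applies.

Gaussian domination and the chessboard estimate are the methods of \cite{FSS,DLS,FL,FILS}. The new step is Proposition \ref{flip}, which takes the place of the missing transverse reflections.

\medskip

Section \ref{s3} derives the Euclidean measure and the a-priori estimates. Section \ref{s4} studies the operator $\bA$. Section \ref{s5} proves Theorem \ref{main} and Corollary \ref{cor}. The Appendix computes the couplings between columns.

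\section{Some preliminaries and a-priori estimates}\label{s3}

\subsection{Euclidean formulation}

Let $N$ be even, $\varepsilon:=\beta/N$ and $t\in\varepsilon\Z/\beta\Z$. On functions of $(\xi,t)$ we use the product $\langle f,g\rangle:=\varepsilon\sum_{\xi,t}fg$. The second difference $-\Delta_t$ has the eigenvalues $\nu^2$, where
\[
\nu:=\frac2\varepsilon\sin\frac{\varepsilon\omega}2,\qquad \omega\in\frac{2\pi}\beta\Z\cap\Big(-\frac\pi\varepsilon,\frac\pi\varepsilon\Big].
\]
Since $|\nu|\ge2|\omega|/\pi$, every nonincreasing $\varphi\ge0$ satisfies
\begin{equation}\label{sum}
\sum_{\omega\ne0}\varphi(|\nu|)\le\frac\beta2\int_0^\infty\varphi .
\end{equation}
For wave vectors $k=(k_\perp,k_3)$ of $\T$, put
\[
\hat n(k,\nu):=\frac{|k_\perp|^2\,\hat b(k)^2}{|k|^2+\nu^2}\quad(k\ne0),\qquad \hat n(0,\nu):=\frac{\omega_0^2}{\omega_0^2+\nu^2}.
\]
Let $\cN$ act at frequency $\nu$ by the matrix
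\[
\cN_\nu(\xi-\xi'):=|\T|^{-1}\sum_k\hat n(k,\nu)e^{ik\cdot(\xi-\xi')},
\]
and set $\cK:=\|b\|^2-\cN$. The functions $b(\cdot-\xi)$ have disjoint supports and $0\le\hat n\le\hat b^2$. Hence
\begin{equation}\label{bound}
0\le\cN\le\|b\|^2,\qquad 0\le\cK\le\|b\|^2,
\end{equation}
uniformly in $L$. Apart from the uniform mode, $\cK_\nu$ is the compression to the fields $b(\cdot-\xi)\mathbf e_3$ of the operator $\nabla M^k-k^2N^k$ of \cite{CGS2}, taken on the torus at the wave number $i\nu$. The symbol of $\cK$ is
\begin{equation}\label{gamma}
\gamma(k,\nu):=\frac1v\sum_{G\in\cL^*}F(k+G,\nu),\qquad F(k,\nu):=\frac{k_3^2+\nu^2}{|k|^2+\nu^2}\,\hat b(k)^2,
\end{equation}
where $\cL^*$ is the reciprocal lattice and $F(0,0):=0$. There is one exception: for $k\in\cL^*$ and $\nu\ne0$, the term $F(0,\nu)=1$ is replaced by $\nu^2/(\nu^2+\omega_0^2)$.

Let $\PP$, with expectation $\E$, be the probability measure on $\{|Q(\xi,t)|\le R\}$ with density proportional to $e^{-S}$, where
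\[
S(Q):=\frac M2\langle Q,-\Delta_tQ\rangle+\frac{e^2}2\langle Q,\cK Q\rangle+\varepsilon\sum_{\xi,t}U(Q(\xi,t)).
\]

\begin{proposition}\label{FK}
Let $N=n2^m$, with $n$ even and fixed, and let $m\to\infty$. For continuous $O$ we have $\E\,O(Q(\cdot,0))\to\langle O(Q)\rangle_\beta$. The ratio of traces in \eqref{kink} is the limit of $\E\exp(h\varepsilon\sum_{\xi,t}Q)$.
\end{proposition}

\begin{proof}
Conjugation by $\exp(ie\sum_jP_jX_j)$ leaves $Q$ unchanged and turns $H$ into its multipolar form
\begin{equation}\label{PZW}
\begin{split}
&\sum_\xi\Big[-\frac{\partial_{Q_\xi}^2}{2M}+U(Q_\xi)\Big]+\frac{e^2}2\int_\T P\cdot\nabla\mathcal M(P)\\
&\qquad+\frac12\sum_j\big((\Pi_j+eP_j)^2+\omega_j^2X_j^2-\omega_j\big).
\end{split}
\end{equation}
The $P_j$ decay rapidly in $j$, uniformly in $Q$. So the coupling is infinitesimally form bounded by the free field energy $H_f$. This defines $H$ as a self-adjoint operator, and $e^{-\beta H}$ is of trace class.

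First couple only finitely many modes. With the $\Pi_j$ as position variables, \eqref{PZW} is a Schr\"odinger operator. By the Feynman--Kac formula \cite{Si}, its traces are limits of time-discretized integrals. The Gaussian integral over the path $\Pi_j(t)$ gives a constant times
\begin{equation}\label{mode}
\exp\Big(-\frac{e^2}2\Big\langle P_j,\frac{\nu^2}{\nu^2+\omega_j^2}P_j\Big\rangle\Big).
\end{equation}
For $k\ne0$, the Coulomb term and the two polarizations of wave vector $k$ add up to $\hat b(k)^2$ times
\[
\frac{k_3^2}{|k|^2}+\frac{|k_\perp|^2}{|k|^2}\,\frac{\nu^2}{\nu^2+|k|^2}=1-\frac{|k_\perp|^2}{|k|^2+\nu^2}.
\]
The mode $w_0$ gives $1-\hat n(0,\nu)$. This is the kernel $\cK$. Finally, at fixed $L$ and $\beta$, the modes $j>J$ change \eqref{PZW} by a form bounded by $o(1)(H_f+1)$ as $J\to\infty$. They change $S$ by $o(1)$, uniformly in $\varepsilon$ and $Q$.
\end{proof}

All the estimates below are uniform in $\varepsilon$.

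\subsection{Consequences of the mean value property}

Let $G_L$ be the periodic Green function of $-\Delta$. The function $\partial_3^2G_L$ is harmonic off the origin, and $b*b$ is radial and supported in $\{|y|<1/4\}$. Therefore
\begin{equation}\label{point}
\cK_0(\xi)=-\partial_3^2G_L(\xi),\qquad\xi\in\Lambda\setminus\{0\},
\end{equation}
which is the interaction of point dipoles.

Next let $\xi=(y,z)$ with $\frac12\le z\le L-\frac12$. We write $\kappa$ for $k_\perp$ and $\lambda:=(|\kappa|^2+\nu^2)^{1/2}$. Convolution with $b$ multiplies $e^{i\kappa\cdot y\pm\lambda z}$ by $m_\nu:=\int b(y')\cosh(\nu y'_3)\,dy'$, because $b$ is radial. Summing first over $k_3$, we obtain
\begin{equation}\label{layer}
\cN_\nu(y,z)=\frac{\hat n(0,\nu)}{|\T|}+\frac{m_\nu^2}{(aL)^2}\sum_{\kappa\ne0}\frac{|\kappa|^2}{2\lambda}\,e^{i\kappa\cdot y}\sum_{l\in\Z}e^{-\lambda|z+lL|}.
\end{equation}

The sites with a given $x\in\Z_L^2$ form a \emph{column}. For $\xi$ in column $x$, let $V_L(x-x')$ be the sum of $\cK_0(\xi-\xi')$ over the sites $\xi'$ of column $x'$. The following is proved in the Appendix.

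\begin{proposition}\label{columns}
For $x\ne0$ we have $V_L(x)=\sum_{r\equiv x\,(\mathrm{mod}\ L)}V(r)$. The function $V$ on $\Z^2\setminus\{0\}$ decays exponentially, has the symmetries of the square, and satisfies
\[
c_*:=-V(1,0)-\frac12\sum_{|r|>1}|r_1|\,|V(r)|>0.05 .
\]
\end{proposition}

We set $C_V:=\|b\|^2+\sum_r|r|_1|V(r)|$. By \eqref{bound}, $\sum_x|V_L(x)|\le C_V$.

For $j\in\Z_{2L}$, the closed \emph{slab} $\{j/2\le z\le(j+1)/2\}$ contains exactly one site of each column, and each site lies in two slabs. Let $f^j$ be the restriction of $f$ to slab $j$, viewed as a function of $x\in\Z_L^2$ and $t$. With $(\cdot,\cdot)$ the product of $\ell^2(\Z_L^2)$, define symmetric operators $\mathcal W$ and $\bA$ by
\[
\langle f,\mathcal Wf\rangle:=\frac\varepsilon2\sum_{j,t}\big(f^j(t),V_Lf^j(t)\big),\qquad \bA:=-M\Delta_t+e^2(\cK-\mathcal W).
\]
Then
\begin{equation}\label{split}
\begin{gathered}
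S(Q)=\frac12\langle Q,\bA Q\rangle+\frac\varepsilon2\sum_{j,t}\mathcal E(Q^j(t)),\\
\mathcal E(f):=\frac{e^2}2(f,V_Lf)+\sum_xU(f(x)).
\end{gathered}
\end{equation}
Call a function \emph{rigid} if it depends only on $x$. By the definition of $V_L$, the operator $\bA$ annihilates rigid functions.

\subsection{A-priori estimates}

Divide the time circle into $n$ blocks of length $\tau:=\beta/n$, with $n$ even, each containing $2^m$ grid points. Let $I$ be the block that starts at $t=0$. A \emph{cell event} $E$ is an event that depends only on $Q^0(x,t)$ for $x\in\Z_L^2$ and $t\in I$. Let $E^\sharp$ be the intersection of its $2Ln$ images under the reflections in the planes $z\in\frac12\Z$ and in the midpoints between consecutive blocks.

\begin{proposition}\label{RP}
For every real $u$ and every cell event $E$,
\begin{align}
\E\,e^{\langle u,\bA Q\rangle}&\le e^{\frac12\langle u,\bA u\rangle},\label{GD}\\
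\PP(E)&\le\PP(E^\sharp)^{1/(2Ln)}.\label{chess}
\end{align}
\end{proposition}

\begin{proof}
Let $S_u$ be \eqref{split} with $\langle Q,\bA Q\rangle$ replaced by $\langle f,\bA f\rangle$, where $f:=Q-u$. Attach to slab $j$ the datum $d_j=(u^j,\phi_j)$, where $\phi_j$ is a bounded, strictly positive function of $Q^j$. A sequence of data is admissible if consecutive shifts agree on their common sites. Put
\[
Z(d):=\int e^{-S_u}\prod_j\phi_j(Q^j)\,dQ .
\]

The planes $z=0$ and $z=L/2$ divide $\Lambda$ into the sites $\Lambda_0$ lying on them and two open halves $\Lambda_\pm$, exchanged by the reflection $\Theta$. Every term of $S_u$ other than $-\frac{e^2}2\langle f,\cN f\rangle$ belongs to one site or one slab. So the only coupling of $\Lambda_+$ to $\Lambda_-$ in $-S_u$ is $e^2\langle f,\mathcal R\,\Theta f\rangle$, where
\[
\mathcal R_\nu(\xi,\xi'):=\cN_\nu(\xi-\Theta\xi'),\qquad\xi,\xi'\in\Lambda_+ .
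\]
For the heights $z,z'$ of these sites, the last sum in \eqref{layer} equals $\cosh(\lambda(\frac L2-z-z'))/\sinh(\frac{\lambda L}2)$. The numerator is
\[
\cosh\lambda(\tfrac L4-z)\cosh\lambda(\tfrac L4-z')+\sinh\lambda(\tfrac L4-z)\sinh\lambda(\tfrac L4-z').
\]
Hence $\mathcal R\ge0$. Share the terms supported in $\Lambda_0$ equally between the halves, expand the exponential of the coupling, and apply the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{CS}
Z(d)^2\le Z(d^+)Z(d^-),
\end{equation}
where $d^\pm$ is the symmetric extension of one half of $d$. The same holds at every plane $z=j/2$.

Let $d_j^\sharp$ be the constant sequence with entry $d_j$. Among the admissible sequences formed from a given finite set of data, maximize $Z(d)/\prod_jZ(d_j^\sharp)^{1/2L}$. Among the maximizers, take one with the longest run of equal entries. By \eqref{CS}, its reflections $d^\pm$ are also maximizers. Reflecting at the end of the run lengthens it, unless the sequence is constant. So the maximum is $1$, and
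\begin{equation}\label{chessz}
Z(d)\le\prod_jZ(d_j^\sharp)^{1/2L}.
\end{equation}

The same argument applies to reflections in midpoints between grid times. The kinetic term couples the two halves by a positive multiple of $f\cdot\Theta f$ at the adjacent times. In time, each $\hat n(k,\cdot)$ is a nonnegative multiple of an operator $(-\Delta_t+\lambda^2)^{-1}$. The kernel of that operator is a positive multiple of $\cosh(\lambda'(\frac\beta2-t))$ on $[0,\beta]$, for some $\lambda'>0$. So the coupling is again nonnegative, and \eqref{chessz} holds for single time steps and for blocks.

Take all $\phi_j=1$, and apply \eqref{chessz} first to slabs and then to time steps. We bound $Z(u)$ by a geometric mean of values at rigid shifts, and these all equal $Z(0)$. This is \eqref{GD}. Taking $u=0$ and approximating $1_E$ by positive functions gives \eqref{chess}.
\end{proof}

\section{The operator $\bA$ and its invertibility}\label{s4}

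The operator $\bA$ preserves each space of functions $\phi(x)e^{i(qz+\omega t)}$, with $q\in\frac{2\pi}L\Z\cap(-\pi,\pi]$. We call this space the \emph{fibre} $(q,\nu)$. On it, $\bA$ is a convolution on $\Z_L^2$. We write $k=(p/a,q)$ with $p\in[-\pi,\pi]^2$, and $\gamma(p,q,\nu)$ for $\gamma(k,\nu)$.

On a slab, the wave $e^{i(p\cdot x+qz)}$ equals a constant phase times
\[
e^{ip\cdot x}\big(\cos\tfrac q4\pm i(-1)^{x_1+x_2}\sin\tfrac q4\big).
\]
Moreover, $V_L$ has the symbol $\gamma(p,0,0)$, and $(-1)^{x_1+x_2}=e^{2\pi iz}$ on $\cL$. So $\bA$ has the symbol $M\nu^2+e^2g$, where
\begin{equation}\label{g}
g(p,q,\nu):=\gamma(p,q,\nu)-\cos^2\tfrac q4\;\gamma(p,0,0)-\sin^2\tfrac q4\;\gamma(p,2\pi,0).
\end{equation}
The exception after \eqref{gamma} lowers $g$ by at most $1/v$ at $p=q=0$, $\nu\ne0$. It is a perturbation of rank one in each fibre $(0,\nu)$, $\nu\neq0$. The last two terms of \eqref{g} are smooth in $p$, because $F(k,0)$ vanishes for $k_3=0$.

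\begin{proposition}\label{inv}
We have $cq^2\le g\le C$, with or without the exception. Hence
\begin{equation}\label{lower}
\bA\ge M\nu^2+ce^2q^2
\end{equation}
on each fibre, and $\ker\bA$ consists of the rigid functions. On functions constant in $\xi$, we have $\bA\ge M\nu^2+e^2v^{-1}\nu^2/(\nu^2+\omega_0^2)$.
\end{proposition}

\begin{proof}
Each term of \eqref{gamma}, including the exceptional one, is nondecreasing in $\nu^2$, and $g(p,0,0)=0$. This gives the last assertion. It also reduces the first one to $g(p,q,0)\ge cq^2$ for $q\ne0$. By continuity, it suffices to treat wave vectors of a torus with $p\notin\pi\Z^2$, since these are dense as $L$ varies.

We sum \eqref{layer}, with $\nu=0$, against $e^{-ik\cdot\xi}$ over the layers $z=l/2$. The sum over one layer selects the vectors $\kappa=(p+\pi j)/a$, with $j\in\Z^2$ and $j_1\equiv j_2\pmod 2$, and produces the sign $(-1)^{lj_1}$. The layer $z=0$ and its periodic images contribute a term independent of $q$. Summing the geometric series in $l$ gives
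\[
\gamma(p,q,0)=C_L(p)-\frac1{4a^2}\sum_\kappa|\kappa|\,\Psi_\kappa\big(\cos\tfrac q2\big),\qquad
\Psi_\kappa(y):=\frac{1-\zeta_\kappa^2}{1-2\zeta_\kappa y+\zeta_\kappa^2},
\]
where $\zeta_\kappa:=(-1)^{j_1}e^{-|\kappa|/2}$. This holds also at $q=0$ and $q=2\pi$. With $y=\cos\frac q2$, it follows that
\[
g(p,q,0)=\frac1{4a^2}\sum_\kappa|\kappa|\Big[\frac{1+y}2\Psi_\kappa(1)+\frac{1-y}2\Psi_\kappa(-1)-\Psi_\kappa(y)\Big].
\]
On $[-1,1]$ we have $\Psi_\kappa''\ge\zeta_\kappa^2(1-\zeta_\kappa^2)/8$, so every bracket is nonnegative. One of the vectors satisfies $1\le|\kappa|\le C$, and its term is at least $c(1-y^2)\ge cq^2/\pi^2$.
\end{proof}

By \eqref{GD}, every real $f\perp\ker\bA$ satisfies
\begin{equation}\label{IR}
\E\,e^{\langle f,Q\rangle}\le e^{\frac12\langle f,\bA^{-1}f\rangle},\qquad \E\langle f,Q\rangle^2\le\langle f,\bA^{-1}f\rangle .
\end{equation}
For nonnegative symmetric matrices $X,Y$ with the same kernel, let
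\[
\cD(X,Y):=\sum_i\log_+\lambda_i,
\]
where the $\lambda_i$ are the eigenvalues of $Y^{-1/2}XY^{-1/2}$ on the orthogonal complement of the kernel.

\begin{proposition}\label{quad}
If $\bA'\ge0$ is real and has the same kernel as $\bA$, then
\[
\E\exp\big(\tfrac12\langle Q,(\bA-\bA')Q\rangle\big)\le\exp\big(\tfrac12\cD(\bA,\bA')\big).
\]
\end{proposition}

\begin{proof}
We use the standard linearization by an auxiliary Gaussian, as in \cite{HKZ}. On $(\ker\bA)^\perp$, put $Y:=\bA^{1/2}Q$ and $T:=(1-\bA^{-1/2}\bA'\bA^{-1/2})_+$, so that $0\le T<1$. For an independent standard Gaussian vector $\chi$, the bound \eqref{GD} gives
\[
\E\,e^{\frac12\langle Y,TY\rangle}=\E_\chi\E\,e^{\langle T^{1/2}\chi,Y\rangle}\le\E_\chi e^{\frac12\langle\chi,T\chi\rangle}=\det(1-T)^{-1/2}.\qedhere
\]
\end{proof}

For $D\subset\Z_L^2$, let $\partial D$ be the set of nearest-neighbour edges with exactly one end in $D$. Let $s$ be the rigid function equal to $-1$ on $D$ and to $1$ elsewhere, and also the operator of multiplication by it.

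\begin{proposition}\label{flip}
For every $\eta>0$ there is $\mu_0$ such that, if $\mu:=M/e^2\ge\mu_0$, then
\[
\cD(\bA,s\bA s)\le CL\,(1+\eta\beta)\,|\partial D|
\]
for all $D$, $L$, $\beta$, $\varepsilon$ and $\omega_0$.
\end{proposition}

\begin{proof}
We may assume $|\partial D|\ge1$ and $\mu\ge1$. Since $s$ preserves the fibres, $\cD(\bA,s\bA s)$ is the sum over $(q,\nu)\ne(0,0)$ of
\[
\cD_{q,\nu}:=\cD(\mu\nu^2+\mathsf G,\ \mu\nu^2+s\mathsf Gs),
\]
where $\mathsf G$ is the convolution with symbol $g$, including the exception.

\smallskip
\noindent(a) \emph{Singular values of a commutator.} Let $\mathsf X$ be the convolution on $\Z_L^2$ whose symbol has the Fourier coefficients $X(r)$, $r\in\Z^2$. Let $0<\theta\le1$. By concavity, the singular values of any matrix $Y$ satisfy
\[
\sum_i\mathsf s_i(Y)^\theta\le\sum_x\big((Y^*Y)_{xx}\big)^{\theta/2}\le\sum_{x,x'}|Y_{xx'}|^\theta .
\]
At most $|r|_1|\partial D|$ points $x$ have $s(x)\ne s(x+r)$. Therefore
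\begin{equation}\label{comm}
\sum_i\mathsf s_i(s\mathsf Xs-\mathsf X)^\theta\le2|\partial D|\sum_{r\in\Z^2}|r|_1|X(r)|^\theta .
\end{equation}
For $\theta=1$ or $\theta=1/4$, the last sum is controlled by finitely many derivatives of the symbol.

\smallskip
\noindent(b) \emph{Frequencies $|\nu|\le1$.} Put $\rho^2:=q^2+\nu^2$. We claim that, without the exception, all the $p$-derivatives of $\rho^2/(\nu^2+g)$ are bounded uniformly in $(q,\nu)\ne(0,0)$.

The function $\nu^2+g-F(k,\nu)/v$ is smooth on $[-\pi,\pi]^3\times[-1,1]$, because $k+G\ne0$ there for $G\ne0$. It is even in $q$ and in $\nu$, and it vanishes at $q=\nu=0$. So it equals $q^2r_1+\nu^2r_2$ with smooth $r_1,r_2$. The function $r:=(q^2r_1+\nu^2r_2)/\rho^2$ has uniformly bounded $p$-derivatives. With $d:=|k|^2+\nu^2$,
\[
\frac{\rho^2}{\nu^2+g}=\frac{vd}{\hat b(k)^2+vdr}.
\]
The denominator is at least $cd$ by Proposition \ref{inv}, and it tends to $1$ as $d\to0$. So it is bounded below, and the claim follows.

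Let $\mathsf B:=(\nu^2+\mathsf G)^{-1}$, so that $c\le\mathsf B\le C\rho^{-2}$. Adding the same nonnegative number to the numerator and denominator of a Rayleigh quotient larger than $1$ cannot increase it. By the min--max principle,
\[
\cD_{q,\nu}\le\cD(\mathsf B^{-1},s\mathsf B^{-1}s)=\cD(s\mathsf Bs,\mathsf B)\le\sum_i\log\big(1+C\,\mathsf s_i(s\mathsf Bs-\mathsf B)\big).
\]
We use $\log(1+y)\le4y^{1/4}$, the claim and \eqref{comm}. The exception changes $s\mathsf Bs-\mathsf B$ by rank at most two. So it shifts the singular values by at most two places, and the first two are at most $C\rho^{-2}$. We obtain
\begin{equation}\label{low}
\cD_{q,\nu}\le C\rho^{-1/2}|\partial D| .
\end{equation}

\smallskip
\noindent(c) \emph{Frequencies $|\nu|>\nu_*$, where $0<\nu_*\le1$.} Here all the $p$-derivatives of $g$ are bounded by constants depending on $\nu_*$. The exception has trace norm at most $1/v$. Since $\mathsf G\ge0$, the bound \eqref{comm} with $\theta=1$ gives
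\begin{equation}\label{high}
\cD_{q,\nu}\le\frac{\Tr|\mathsf G-s\mathsf Gs|}{\mu\nu^2}\le\frac{C(\nu_*)}{\mu\nu^2}\,|\partial D| .
\end{equation}

\smallskip
\noindent(d) \emph{Summation.} We use \eqref{low} for $|\nu|\le\nu_*$ and \eqref{high} otherwise. There are $L$ values of $q$, and $\sum_{q\ne0}|q|^{-1/2}\le CL$. By \eqref{sum},
\[
\cD(\bA,s\bA s)\le CL\,|\partial D|\Big(1+\beta\nu_*^{1/2}+\frac{\beta\,C(\nu_*)}{\mu\nu_*}\Big).
\]
Choose $\nu_*$ small and then $\mu_0$ large.
\end{proof}

\section{Proof of the main results}\label{s5}

\subsection{Proof of Theorem \ref{main}}

Steps (1)--(5) prove the first assertion, and Step (6) proves the second.

\medskip
\noindent(1) \emph{Choice of the parameters.} Fix $\delta\in(0,\alpha/8]$ with $6\delta C_V\le c_*$, and let
\[
U_\delta:=\min\{U(y):\operatorname{dist}(y,\{\pm1\})\ge\delta/2\}>0 .
\]
Fix $\delta'\in(0,\delta/2]$ such that $1+2\delta'\le R$ and $U\le U_\delta/4$ on $[1-2\delta',1+2\delta']$. Define $e_0$ by $2e_0^2R^2C_V=U_\delta/4$, and fix $e\in(0,e_0]$.

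We shall choose, in this order, a large $B$, a small $\eta$, a large $\tau_0$ and a large $M_0$. Put $\beta_0:=2\tau_0$. For finite $\beta\ge\beta_0$, take $n:=2\lfloor\beta/2\tau_0\rfloor$, so that $\tau\in[\tau_0,2\tau_0]$.

Let $\sigma_x$ be the sign of $Q^0(x,0)$. Call $x$ \emph{good} if $|Q^0(x,t)-\sigma_x|\le\delta$ for all $t\in I$, and \emph{bad} otherwise.

\medskip
\noindent(2) \emph{Bad points are rare.} We show that for every $\eta>0$, if $\tau_0$ and then $M_0$ are large,
\begin{equation}\label{bad}
\PP(\text{all points of }Y\text{ are bad})\le\eta^{|Y|}\qquad\text{for all }Y\subset\Z_L^2 .
\end{equation}
A bad point is \emph{oscillating} if the oscillation of $Q^0(x,\cdot)$ on $I$ exceeds $\delta'$, and \emph{displaced} otherwise.

The path of a displaced point stays at distance at least $\delta/2$ from $\pm1$. It also stays within $2\delta'$ of some $y_x\in\delta'\Z\cap[-R,R]$. Fix $(y_x)_{x\in Y}$, and let $E$ be the cell event that these two properties hold for all $x\in Y$. On $E^\sharp$, add to $Q$ the rigid function equal to $1-y_x$ on $Y$ and to $0$ elsewhere. This translation keeps $|Q|\le R$ and preserves $\langle Q,\bA Q\rangle$. In every slab and at every time, it lowers $\mathcal E$ by at least
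\[
\big(\tfrac34U_\delta-2e^2R^2C_V\big)|Y|\ge\tfrac12U_\delta|Y| .
\]
By \eqref{split}, $\PP(E^\sharp)\le e^{-\beta LU_\delta|Y|/2}$. Using \eqref{chess} and summing over $(y_x)$, we get
\begin{equation}\label{disp}
\PP(\text{all points of }Y\text{ are displaced})\le\big((2R/\delta'+1)e^{-\tau U_\delta/4}\big)^{|Y|}.
\end{equation}

If $x$ is oscillating, dyadic chaining gives some $j\ge0$ and a dyadic subinterval $I_x$ of $[0,\tau]$, of length $2^{-j}\tau$, over which the increment of $Q^0(x,\cdot)$ has modulus at least $c\delta'2^{-j/4}$. Write $\delta_xQ$ for this increment. For fixed intervals, \eqref{IR} and $\bA\ge-M\Delta_t$ give
\[
\E\exp\Big(\sum_{x\in Y}\theta_x\,\delta_xQ\Big)\le\exp\Big(\sum_{x\in Y}\frac{\theta_x^2|I_x|}{2M}\Big),\qquad\theta_x\in\R .
\]
We apply Chernoff's bound and sum over the intervals and signs:
\begin{equation}\label{osc}
\PP(\text{all points of }Y\text{ are oscillating})\le\Big(\sum_{j\ge0}2^{j+1}e^{-c\delta'^22^{j/2}M/\tau}\Big)^{|Y|}.
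\end{equation}
Choose $\tau_0$ and then $M_0$ so that the bases in \eqref{disp} and \eqref{osc} are at most $\min(1,\eta/2)^2$. If all points of $Y$ are bad, at least half of them are of one type. There are at most $2^{|Y|}$ assignments of types, and \eqref{bad} follows.

\medskip
\noindent(3) \emph{The contour estimate.} Let $\partial\sigma$ be the set of edges $\{x,x'\}$ with $\sigma_x\ne\sigma_{x'}$. We show that, for any given $B>0$, the parameters can be chosen so that
\begin{equation}\label{peierls}
\PP(\partial D\subset\partial\sigma)\le e^{-B|\partial D|}\qquad\text{for all }D\subset\Z_L^2 .
\end{equation}
For $f:\Z_L^2\to\R$, put
\[
\Gamma(f):=(f,V_Lf)-(sf,V_Lsf)=2\sum_{r\ne0}V(r)\sum_{x:\,s(x)\ne s(x+r)}f(x)f(x+r).
\]
Suppose that $\partial D\subset\partial\sigma$. The terms with $|r|=1$ contribute $-4V(1,0)|\partial D|$ to $\Gamma(\sigma)$. If $\partial D$ has $n_i$ edges in direction $i$, the inner sum has at most $|r_1|n_1+|r_2|n_2$ terms. By the symmetry of $V$, we conclude that $\Gamma(\sigma)\ge4c_*|\partial D|$.

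Let $\varpi_x$ be the sum of $|V(r)|$ over the $r$ with $s(x)\ne s(x+r)$. Then $\varpi_x\le C_V$ and $\sum_x\varpi_x\le C_V|\partial D|$. For $t\in I$, the product $Q^0(x,t)Q^0(x',t)$ differs from $\sigma_x\sigma_{x'}$ by at most $3\delta$ if both points are good, and by at most $R^2+1$ otherwise. Hence
\[
\Gamma(Q^0(t))\ge3c_*|\partial D|-4(R^2+1)\sum_{x\ \mathrm{bad}}\varpi_x .
\]
So, with $c_1:=c_*/(4R^2+4)$, one of the following cell events occurs:
\[
E_1:=\Big\{\sum_{x\ \mathrm{bad}}\varpi_x\ge c_1|\partial D|\Big\},\qquad
E_2:=\big\{\Gamma(Q^0(t))\ge2c_*|\partial D|\ \ \forall t\in I\big\}.
\]

For $\theta>0$, expand the product $\prod_x\big(1+(e^{\theta\varpi_x}-1)1_{\{x\ \mathrm{bad}\}}\big)$ and use \eqref{bad}. This gives
\[
\E\exp\Big(\theta\sum_{x\ \mathrm{bad}}\varpi_x\Big)\le\exp\Big(\eta\sum_x(e^{\theta\varpi_x}-1)\Big)\le\exp\big(\eta\,e^{\theta C_V}|\partial D|\big).
\]
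With $\theta:=(B+2)/c_1$ and $\eta\le e^{-\theta C_V}$, we get $\PP(E_1)\le e^{-(B+1)|\partial D|}$.

On $E_2^\sharp$, the map $Q\mapsto sQ$ lowers $\mathcal E$ by at least $e^2c_*|\partial D|$ in every slab and at every time, because $U$ is even. Changing variables and using Proposition \ref{quad}, we obtain
\begin{align*}
\PP(E_2^\sharp)&\le\exp\big(-\beta Le^2c_*|\partial D|\big)\;\E\exp\big(\tfrac12\langle Q,(\bA-s\bA s)Q\rangle\big)\\
&\le\exp\big(-\beta Le^2c_*|\partial D|+\tfrac12\cD(\bA,s\bA s)\big).
\end{align*}
Apply Proposition \ref{flip} with $1/\tau_0$ in place of its parameter $\eta$, increasing $M_0$ accordingly. Since $\beta/\tau_0\le2n$, the estimate \eqref{chess} gives
\[
\PP(E_2)\le\exp\big(-(\tfrac12\tau_0e^2c_*-C)|\partial D|\big).
\]
Here $C$ does not depend on $\tau_0$, so this is at most $e^{-(B+1)|\partial D|}$ for large $\tau_0$. Adding the two bounds proves \eqref{peierls}.

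\medskip
\noindent(4) \emph{Order within a slab.} Regard $\partial\sigma$ as a subgraph of the dual lattice, in which all degrees are even. Call a connected component \emph{short} if it has fewer than $L$ edges, and \emph{long} otherwise. A short component with $l$ edges lifts to the plane, so it is the boundary of a set contained in a square of side $l$. Consequently, the union of the long components is also the boundary of a set.

There are at most $16^l$ connected sets of $l$ edges through a given vertex. Summing \eqref{peierls} over the possible families of long components, we see that one exists with probability at most
\[
\exp\Big(L^2\sum_{l\ge L}16^le^{-Bl}\Big)-1 .
\]
For $B\ge3$, this tends to $0$ as $L\to\infty$. If there is no long component and $\sigma_x\ne\sigma_{x'}$, then a short component encloses $x$ or $x'$. Thus, uniformly in $x$, $x'$ and $\beta$,
\[
\PP(\sigma_x\ne\sigma_{x'})\le2\sum_{l\ge4}(3l)^216^le^{-Bl}+o(1).
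\]
Let $\bar Q^0:=L^{-2}\sum_xQ^0(x,0)$. For large $B$, small $\eta$ and large $L$, we deduce
\begin{equation}\label{slab}
\E(\bar Q^0)^2\ge(1-\delta)^2-(R^2+1)\Big(2\eta+\max_{x,x'}\PP(\sigma_x\ne\sigma_{x'})\Big)\ge1-\frac\alpha2 .
\end{equation}

\medskip
\noindent(5) \emph{Order along the axis.} Let $\bar Q(t):=L^{-3}\sum_\xi Q(\xi,t)$, and write $\bar Q^0-\bar Q(0)=\langle f,Q\rangle$. The function $f$ has no component in the fibres with $q=0$. In each other fibre, its component has squared norm $1/(\beta L^3)$. By \eqref{IR}, \eqref{lower} and \eqref{sum},
\[
\E\big(\bar Q^0-\bar Q(0)\big)^2\le\frac1{\beta L^3}\sum_{q\ne0}\sum_\omega\frac1{M\nu^2+ce^2q^2}\le\frac C{\beta e^2L}+\frac{C\log L}{e\sqrt M\,L^2}.
\]
This tends to $0$ uniformly in $\beta\ge\beta_0$ and $M\ge M_0$. With \eqref{slab}, we get $\E\,\bar Q(0)^2\ge1-\alpha$ for $L\ge L_0$. Proposition \ref{FK} now gives \eqref{LRO} for finite $\beta$. Since $L_0$ does not depend on $\beta$, we may let $\beta\to\infty$.

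\medskip
\noindent(6) \emph{High temperature.} We use a Gaussian decoupling as in \cite{BB}. Write
\[
\exp\big(\tfrac{e^2}2\langle Q,\cN Q\rangle\big)=\E_\chi\exp\big(e\langle\cN^{1/2}\chi,Q\rangle\big),
\]
with $\chi$ a standard Gaussian vector. In the resulting joint law, the paths at different sites are independent given $\chi$. Their conditional covariance operator is at most $\beta R^2$. By \eqref{bound}, the marginal density of $\chi$ is $e^{-\Phi}$ with $\nabla^2\Phi\ge1-\vartheta$. The Brascamp--Lieb inequality \cite{BL} then bounds the variance of any smooth $\phi(\chi)$ by $\E|\nabla\phi|^2/(1-\vartheta)$.

Take $\phi(\chi):=\E[\sum_\xi Q(\xi,0)\mid\chi]$. Each conditional covariance of $Q(\xi,0)$ and $Q(\xi,t)$ is at most $R^2$ in modulus, so $|\nabla\phi|^2\le e^2\|b\|^2\beta R^4L^3=\vartheta R^2L^3$. The conditional variance of $\sum_\xi Q(\xi,0)$ is at most $R^2L^3$, and its mean under $\PP$ is zero by symmetry. Therefore
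\[
L^6\,\E\,\bar Q(0)^2\le R^2L^3+\frac{\vartheta R^2L^3}{1-\vartheta}=\frac{R^2L^3}{1-\vartheta}.
\]
This proves the second assertion. \qed

\subsection{Proof of Corollary \ref{cor}}

Let $H_0:=\frac12(\Pi_0^2+\omega_0^2X_0^2)$. By the convexity of $\theta\mapsto\log\Tr e^{-\beta(H-\theta H_0)}$,
\[
\langle H_0\rangle_\beta\le\frac2\beta\log\frac{\Tr e^{-\beta(H-H_0/2)}}{\Tr e^{-\beta H}} .
\]
We repeat the proof of Proposition \ref{FK} for $H-H_0/2$. In \eqref{mode}, the multiplier $\mathfrak z:=\nu^2/(\nu^2+\omega_0^2)$ of the uniform mode becomes $\frac12\nu^2/(\nu^2+\omega_0^2/4)$, which is at least $\mathfrak z/2$. The free partition function of this mode is multiplied by $2\cosh(\beta\omega_0/4)$. So the ratio of traces is at most
\[
2\cosh\frac{\beta\omega_0}4\ \limsup_{\varepsilon\to0}\ \E\exp\big(\tfrac12\langle Q,\mathbb BQ\rangle\big),
\]
where $\mathbb B$ is $e^2\mathfrak z/(2v)$ times the projection onto functions constant in $\xi$.

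By Proposition \ref{inv}, the nonzero eigenvalues of $\bA^{-1/2}\mathbb B\bA^{-1/2}$ are indexed by $\omega\ne0$, and are at most
\[
\min\Big\{\frac12,\ \frac{e^2}{2vM(\nu^2+\omega_0^2)}\Big\}.
\]
Proposition \ref{quad} with $\bA'=\bA-\mathbb B$, together with \eqref{sum}, bounds the expectation by $\exp(\pi\beta e^2/(8vM\omega_0))$. Hence
\[
\langle H_0\rangle_\beta\le\frac{\omega_0}2+\frac{2\log2}\beta+\frac{\pi e^2}{4vM\omega_0},
\]
which gives \eqref{nogo}.

Next, $P_0=v^{-1/2}L^{3/2}\bar Q$ and
\[
2\omega_0(\mathsf N_D-\mathsf N_C)=e^2P_0^2-2e\Pi_0P_0 .
\]
By \eqref{nogo}, $\langle\Pi_0^2\rangle_\beta$ is bounded in $L$, so the expectation of the last term is $O(L^{3/2})$. Then \eqref{LRO} gives \eqref{super}.

Finally, let $\hat Q$ be the time average of $\bar Q(t)$. By \eqref{IR} and \eqref{lower},
\[
\E(\bar Q(0)-\hat Q)^2\le\frac1{\beta L^3}\sum_{\omega\ne0}\frac1{M\nu^2}\le\frac\beta{ML^3}.
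\]
So $\E\,\hat Q^2\ge1-\alpha-o(1)$. The variable $\hat Q$ is symmetric and bounded by $R$. Hence, for $0<y<\sqrt{1-\alpha}$, the probabilities $\PP(\pm\hat Q\ge y)$ are bounded below for large $L$. By Proposition \ref{FK}, the ratio in \eqref{kink} is the limit of $\E\,e^{h\beta L^3\hat Q}$, so it is at least a positive constant times $e^{|h|\beta L^3y}$. Letting $y\to\sqrt{1-\alpha}$ proves \eqref{kink}. \qed

\section{Appendix: The couplings between columns}

We prove Proposition \ref{columns}. Expand \eqref{point} in a Fourier series in $z$. The mode $q\ne0$ is the horizontal periodization of $q^2K_0(|q||y|)/2\pi$, where $K_0$ is the modified Bessel function, and the mode $q=0$ vanishes. Summation along a column keeps only $q\in2\pi\Z$. This gives the stated periodization, with
\[
V(r)=4\pi\sum_{l\ge1}(-1)^{l(r_1+r_2)}\,l^2K_0(l\mathsf t|r|),\qquad\mathsf t:=2\pi a\in\{\sqrt2\,\pi,\ \pi\}.
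\]
Let $\psi(y):=\sqrt{\pi/(2y)}\,e^{-y}$. We use the bounds $(1-\frac1{8y})\psi(y)\le K_0(y)\le\psi(y)$, see \cite[\S10.40(ii)]{DLMF}.

The series for $-V(1,0)$ alternates, and its terms decrease because $e^yK_0(y)$ does. Therefore
\[
-\frac{V(1,0)}{4\pi}\ge\Big(1-\frac1{8\mathsf t}\Big)\psi(\mathsf t)-4\psi(2\mathsf t)\ge
\begin{cases}0.0065&\text{(body-centred)},\\0.0256&\text{(face-centred)}.\end{cases}
\]
For $|r|>1$ we have $\mathsf t|r|\ge\sqrt2\,\pi$, so
\[
\frac{|V(r)|}{4\pi}\le\psi(\mathsf t|r|)\sum_{l\ge1}l^{3/2}e^{-(l-1)\sqrt2\pi}\le1.04\,\psi(\mathsf t|r|).
\]
The table gives upper bounds for the contributions to $\frac12\sum_{|r|>1}|r_1|\psi(\mathsf t|r|)$, grouped by the symmetries of the square. The fifth row uses that the shell $|r|_\infty=l$ has $8l$ points.
\[
\begin{array}{l|l|c|c}
r&\text{contribution}&\text{body-centred}&\text{face-centred}\\\hline
(1,1)&2\psi(\sqrt2\,\mathsf t)&0.00187&0.01399\\
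(2,0)&2\psi(2\mathsf t)&0.00012&0.00187\\
(2,1)&6\psi(\sqrt5\,\mathsf t)&0.00012&0.00253\\
(2,2)&4\psi(\sqrt8\,\mathsf t)&0.00001&0.00024\\
|r|_\infty\ge3&\sum_{l\ge3}4l^2\psi(l\mathsf t)&0.00003&0.00128\\\hline
&1.04\times\text{total}&0.0023&0.0208
\end{array}
\]
Thus $c_*\ge4\pi\cdot0.0042>0.05$ in both cases. \qed

\end{document}
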